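# How many voters, and how large a majority

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§0 Introduction**

**§1 Basic definitions and facts**

**§2 Which margins are possible**

[We find a large convex set inside the convex hull of any symmetric family, and deduce bounds on the best margin.]

**§3 From a distribution to few voters**

[For every symmetric family and every possible outcome, the number of voters needed has the order of the inverse of the best margin, up to an additive $O(n\log n)$.]

**§4 When a linear number of voters suffices**

[For families far from balanced, $O(n)$ voters give margin $c/\sqrt n$. For linear orders this number is optimal.]

**§5 Balanced families**

[The hardest possible outcomes need $\Theta(n^2)$ voters.]

**§6 What is left open**

## §0 Introduction

By McGarvey [McG], every tournament on $n$ candidates is the majority relation of some list of linear orders. The number of orders needed in the worst case is $\Theta(n/\log n)$, by Stearns [St] and Erdős and Moser [EM]. Alon [Al] showed that all pairs can be won with a share $\frac12+c/\sqrt n$ of the vote, and that this is optimal up to the constant. Random sampling gives such a share with $O(n\log n)$ voters.

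Shelah [Sh] replaced the linear orders by an arbitrary nonempty family $\mathfrak D$ of tournaments which is *symmetric*, that is, closed under permuting the candidates. His main theorem says that all tournaments are majorities of members of $\mathfrak D$ exactly when $\mathfrak D$ has a member which is not regular. He also records two questions of Kalai: how many voters are needed, and what happens if a substantial majority, such as 51%, is required. Larson, Matteo and Shelah [LMS] allow abstention and give loose bounds for the first question. Nehring and Pivato [NP] estimate the number of voters in the general setting of judgement aggregation.

We prove a quantitative form of Shelah's theorem. It shows that the two questions have nearly the same answer, for each family and each outcome separately.

Identify a tournament with the skew-symmetric matrix $A$ in which $A(x,y)=1$ when $x$ beats $y$. A *profile* is a nonempty list $A_1,\dots,A_m$ of members of $\mathfrak D$. If $S$ is its sum, its *margin* for a tournament $R$ is $\min_{x\ne y}R(x,y)S(x,y)/m$. Let $v(\mathfrak D,R)$ be the least size of a profile with positive margin for $R$. The best margin and the imbalance are
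$$\gamma(\mathfrak D,R)=\max_{W\in\operatorname{conv}\mathfrak D}\ \min_{x\ne y}R(x,y)W(x,y),\qquad
\sigma=\max_{A\in\mathfrak D}\sum_x\Big|\sum_yA(x,y)\Big|.$$
So $R$ is a possible majority decision iff $\gamma(\mathfrak D,R)>0$. Put $\gamma(\mathfrak D)=\min_R\gamma(\mathfrak D,R)$ and $v(\mathfrak D)=\max_Rv(\mathfrak D,R)$. Throughout, $n\ge4$.

**0.1 Conclusion.** *Let $\mathfrak D$ be symmetric, let $\gamma=\gamma(\mathfrak D,R)>0$ and let $0<\varepsilon\le\frac12$. Some profile with at most*
$$C\Big(\frac1{\varepsilon\gamma}+\frac{n\log n}{\varepsilon^2}\Big)$$
*voters has margin at least $(1-\varepsilon)\gamma$ for $R$. In particular*
$$\frac1\gamma\le v(\mathfrak D,R)\le C\Big(\frac1\gamma+n\log n\Big).$$

Independent sampling gives only $O(\gamma^{-2}\log n)$ voters, and $\gamma$ can have order $n^{-2}$.

**0.2 Conclusion.** *Let $\mathfrak D$ be symmetric.*

1. *We have*
$$c\min\Big\{\frac{\sigma}{n^2},\frac1{\sqrt n}\Big\}\le\gamma(\mathfrak D)\le\frac{\sigma}{2\lfloor n^2/4\rfloor}.$$
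*If $\mathfrak D$ is one isomorphism class, then also $\gamma(\mathfrak D)\le C\sqrt{(\log n)/n}$.*
2. *If $\sigma>0$, then $cn^2/\sigma\le v(\mathfrak D)\le C(n^2/\sigma+n\log n)$.*
3. *If $\sigma\ge n^{3/2}$, then every $R$ has a profile with at most $Cn$ voters and margin at least $c/\sqrt n$.*
4. *For linear orders, $\Omega(n)$ voters are needed to obtain every $R$ with margin $\Omega(1/\sqrt n)$.*

Part (1) contains Shelah's theorem for $n\geq4$. It gives $\gamma(\mathfrak D)=\Theta(\sigma/n^2)$ whenever $\sigma\le n^{3/2}$, and shows that for large $n$ no isomorphism class yields every outcome with 51% of the vote. By (3) and (4), the number of linear orders needed for Alon's margin is $\Theta(n)$. We do not determine the optimal additive term in 0.1; see §6.

Several ingredients come from elsewhere. Random disjoint transpositions were used by Bollobás and Scott [BS] to study overlaps of hypergraphs. Yang and Zeng [YZ1, YZ2] adapted them to tournaments and weighted digraphs, using also the decomposition in 1.2. Their lower bounds on the product of the positive and negative discrepancies are close to the dual form of §2, where a one-sided bound is needed. We also use a Riesz product (2.3), repeated halving as in [LSV] (3.2), the drift of a Brownian bridge (3.3), and Maurey's sampling argument (4.2). The main work is Claim 3.3, which removes an error matrix one candidate at a time.

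**0.3 Notation.** The letters $c,C$ denote positive absolute constants which may change from line to line. Constants with subscripts are fixed. For a matrix, $\|\cdot\|_p$ is the $\ell_p$ norm of its entries, and $\|\cdot\|_{\rm col}$ is the largest Euclidean norm of a column. We write $e_x$ for the unit vectors, $\mathbf 1_U$ for the indicator vector of $U$, and $f\wedge g=fg^T-gf^T$. We put $\operatorname{sgn}0=0$.

## §1 Basic definitions and facts

**1.1 Hypothesis.** $X=\{1,\dots,n\}$ with $n\ge4$, $\mathfrak D$ is a nonempty symmetric family of tournaments on $X$, and $A^*\in\mathfrak D$ attains the maximum in the definition of $\sigma$.

**1.2 Definition.**

1. For a skew matrix $W$ let $\operatorname{div}W=W\mathbf 1_X$.
2. For a vector $d$ with sum zero let $(\operatorname{grad}d)(x,y)=(d(x)-d(y))/n$, so $\operatorname{div}\operatorname{grad}d=d$.
3. For $U\subseteq X$ let $Z(U)$ be the space of skew matrices supported on $U\times U$ with zero divergence.
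4. For skew $W$ supported on $U\times U$, define $P_UW\in Z(U)$ by
$$P_UW(x,y)=W(x,y)-\frac{\operatorname{div}W(x)-\operatorname{div}W(y)}{|U|}\qquad(x,y\in U).$$

Write $P=P_X$. Then $W=PW+\operatorname{grad}\operatorname{div}W$ and $\|PW\|_\infty\le3\|W\|_\infty$.

**1.3 Claim.** *Let $|U|=k\ge4$. Choose distinct $a,b,a',b'\in U$ uniformly, and put $f=e_a-e_b$ and $g=e_{a'}-e_{b'}$.*

1. *For a tournament $A$ we have $|f^TAg|\in\{0,2,4\}$, and $f^TAg\ne0$ with probability at least $1/3$.*
2. *For skew $W$ supported on $U\times U$,*
$$\mathbb E\,(f^TWg)\,f\wedge g=\frac8{(k-1)(k-2)}P_UW.$$

*Proof.* 1) The number $f^TAg$ is a sum of four signs. It equals $\pm2$ when $A(a,a')A(a,b')A(b,a')A(b,b')=-1$. Multiply these products over the three splittings of a four-element set into two pairs. By skew-symmetry the result is $-1$, so at least one splitting has product $-1$.

2) Both sides vanish on $W-P_UW$, so assume $W\in Z(U)$. The entry $(x,y)$ receives equal contributions from the eight ways of placing $x,y$ in different pairs. Summing over distinct $x',y'\in U\setminus\{x,y\}$ gives
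$$\sum\big(W(x,y)-W(x,y')-W(x',y)+W(x',y')\big)=k(k-3)W(x,y).$$
Multiply by $8/(k(k-1)(k-2)(k-3))$. $\square_{1.3}$

Besides the inequalities of Hoeffding, Chernoff and Bernstein we use the following.

**1.4 Fact.**

1. (Pinelis [Pi, Theorem 3.5].) If $d_t$ are martingale differences in a Euclidean space and $\|d_t\|\le b_t$ for constants $b_t$, then
$$\Pr\Big(\Big\|\sum d_t\Big\|\ge\lambda\Big)\le2\exp\Big(-\frac{\lambda^2}{2\sum b_t^2}\Big).$$
2. (Banaszczyk [Ba].) If a closed convex set in $\mathbb R^k$ has standard Gaussian measure at least $1/2$, and $v_1,\dots,v_m$ have Euclidean norm at most $1/5$, then the set contains $\sum\epsilon_iv_i$ for some signs $\epsilon_i$.

## §2 Which margins are possible

Call a random member $A$ of $\mathfrak D$ *tame* if $\mathbb E(\operatorname{div}A(x))^2\le2\sigma$ for all $x$. Let $c_0=1/300$.

**2.1 Claim.** *Let $V$ be skew with $\|V\|_4\le c_0/2$, and let $d$ have sum zero with $\|d\|_\infty\le\sigma/(8n)$. Then $PV+\operatorname{grad}d$ is the mean of a tame random member of $\mathfrak D$.*

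We first describe the random experiment used here and in §3.

**2.2 Definition.** Let $U\subseteq X$ with $|U|\ge4$, and let $\ell=\lfloor|U|/2\rfloor$. A *draw on $U$* consists of a uniformly permuted copy $A$ of $A^*$ (permuted on all of $X$) and, independently, a uniform sequence of $\ell$ disjoint ordered pairs $(a_i,b_i)$ from $U$. It is *anchored at $p$* if we condition on $a_1=p$.

Put $f_i=e_{a_i}-e_{b_i}$ and $q_{ij}=f_i^TAf_j/4$. For $z\in\{\pm1\}^\ell$, let $A_z\in\mathfrak D$ be obtained from $A$ by interchanging $a_i,b_i$ whenever $z_i=-1$. Let $\bar A$ be the average of $A_z$ over all $z$, and let
$$\xi(z)=\sum_{i<j}z_iz_jq_{ij}\,f_i\wedge f_j.$$

We record the properties of a draw. Let $\Pi_0=I-\frac12\sum f_if_i^T$ and $\Pi_z=\Pi_0+\frac12\sum z_if_if_i^T$. Expanding $A_z=\Pi_zA\Pi_z$ gives $\bar A=\Pi_0A\Pi_0$ and
$$A_z=\bar A+\sum_iz_iL_i+\xi(z),\qquad A_z+A_{-z}=2\bar A+2\xi(z),\tag{1}$$
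where the matrices $L_i$ do not depend on $z$. Also
$$\xi(z)\in Z(U),\qquad\|\xi(z)\|_\infty\le1,\qquad\|\bar A\|_\infty\le1,\qquad\mathbb E\bar A=0.$$
Conditionally on the pairs, the following hold.

$(*)_1$ For $i\ne j$ we have $|q_{ij}|\in\{0,\frac12,1\}$ and $\Pr(q_{ij}\ne0)\ge\frac13$. The number $\rho=\mathbb Eq_{ij}^2\ge\frac1{12}$ depends only on $A^*$.

[Why? Apply 1.3(1) to $A^*$ on $X$.]

$(*)_2$ Interchanging the $j$-th and $j'$-th pairs in $A$ preserves its distribution, changes the sign of $q_{jj'}$, and interchanges $q_{ij}$ with $q_{ij'}$ for all other $i$.

**2.3 Claim.** *Let $B$ be a matrix supported on $U\times U$ with $\|B\|_{\rm col}\le c_0$. There is a randomized rule for choosing $z$ after seeing a draw on $U$ such that $\mathbb E\xi(z)=P_U(B-B^T)$.*

*Proof.* Let $k=|U|$, let $I=\{1,\dots,\lfloor\ell/2\rfloor\}$, and let $J$ consist of the other indices. Put
$$\kappa=\frac{(k-1)(k-2)}{4\rho|I||J|}\le48,\qquad\beta_{ij}=\kappa f_i^TBf_j\quad(i\in I,\ j\in J).$$
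The $f_i$ are orthogonal with squared norm $2$, so $\sum_i\beta_{ij}^2\le8\kappa^2c_0^2\le\frac14$. Define multilinear polynomials on $[-1,1]^I$ by
$$\psi_j(t)=\frac12\operatorname{Im}\prod_{i\in I}\big(1+2\sqrt{-1}\,\beta_{ij}t_i\big)=\sum_{H\subseteq I}\psi_{j,H}\prod_{i\in H}t_i.$$
Then $|\psi_j|\le e^{1/2}/2<1$ and $\psi_{j,\{i\}}=\beta_{ij}$. Choose the signs $z_i$, $i\in I$, uniformly and independently. Then choose the signs $z_j$, $j\in J$, independently, with means $\psi_j((z_iq_{ij})_{i\in I})$.

Condition on the pairs. This fixes the coefficients $\psi_{j,H}$. Terms of $\xi$ with both indices in $I$ have mean zero. For $i\in I$ and $j\in J$ we get $\mathbb Ez_iz_jq_{ij}=\rho\beta_{ij}$. For distinct $j,j'\in J$, property $(*)_2$ gives
$$\mathbb Ez_jz_{j'}q_{jj'}=\sum_H\psi_{j,H}\psi_{j',H}\ \mathbb E\Big[q_{jj'}\prod_{i\in H}q_{ij}q_{ij'}\Big]=0.$$

Hence, with $f,g$ as in 1.3 and using the symmetry between them,
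$$\mathbb E\xi=\rho\kappa|I||J|\ \mathbb E(f^TBg)f\wedge g
=\tfrac12\rho\kappa|I||J|\ \mathbb E\big(f^T(B-B^T)g\big)f\wedge g.$$
Now apply 1.3(2). $\square_{2.3}$

*Proof of 2.1.* Take a draw on $X$ and put $s=\operatorname{div}A$. However $z$ is chosen, $A_z$ is tame. Indeed, $\operatorname{div}A_z(x)$ is $s(x)$ or $s(x')$, where $x'$ is the partner of $x$, and each of these has mean square $\|s\|_2^2/n\le\sigma$. Mixtures preserve tameness. So it suffices to obtain $PV$ when $\|V\|_4\le c_0$, and $\operatorname{grad}d$ when $\|d\|_\infty\le\sigma/(4n)$.

*The matrix $PV$.* By Cauchy–Schwarz, every nonempty $Y\subseteq X$ contains a point $y$ with
$$\sum_{x\in Y}V(x,y)^2\le\frac1{|Y|}\sum_{x,x'\in Y}V(x,x')^2\le\|V\|_4^2.$$
Starting with $Y=X$, put these entries in column $y$ of a matrix $B$, delete $y$ from $Y$, and repeat. We get $V=B-B^T$ with $\|B\|_{\rm col}\le c_0$. Choose $z$ by 2.3 and take $A_z$ or $A_{-z}$ with equal probability. By (1) the mean is $PV$.

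*The matrix $\operatorname{grad}d$.* We may assume $\sigma>0$. Given the draw, choose the $z_i$ independently with means
$$\theta\,(f_i\cdot d)\operatorname{sgn}(f_i\cdot s),$$
where $\theta$ is fixed below. The interchange in $(*)_2$ shows that $\mathbb E\xi(z)=0$. So by (1), $\mathbb EA_z=\theta\Lambda(d)$, where $\Lambda$ is a linear map from $\mathbb R^X$ to skew matrices which commutes with permutations. Such a map has the form
$$\Lambda(d)(x,y)=\alpha d(x)+\alpha'd(y)+\alpha''\sum_{w\ne x,y}d(w),$$
and skew-symmetry forces $\alpha'=-\alpha$ and $\alpha''=0$. Thus $\mathbb EA_z$ is a multiple of $\operatorname{grad}d$.

To find the multiple, put $\mu=\mathbb E|f_1\cdot s|$. Since $s$ has sum zero, conditioning on $s(a_1)$ and using Jensen's inequality gives $\mu\ge\sigma/n$. From $\operatorname{div}A_z=\Pi_zs$ and $\mathbb Ef_if_i^Td=2d/(n-1)$ we obtain
$$\operatorname{div}\mathbb EA_z=\frac{\theta\mu\ell}{n-1}\,d.$$
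Take $\theta=(n-1)/(\mu\ell)\le2n/\sigma$. The prescribed means then lie in $[-1,1]$, and $\mathbb EA_z=\operatorname{grad}d$. $\square_{2.1}$

*Proof of 0.2(1).* We have $R=PR+\operatorname{grad}\operatorname{div}R$, with $\|R\|_4\le\sqrt n$ and $\|\operatorname{div}R\|_\infty\le n$. By 2.1, $\operatorname{conv}\mathfrak D$ contains $tR$ for $t=\min\{c_0/(2\sqrt n),\sigma/(8n^2)\}$. This is the lower bound.

Next let $|Y|=\lfloor n/2\rfloor$, and let every member of $Y$ beat every member of $X\setminus Y$ in $R$. For $W\in\operatorname{conv}\mathfrak D$,
$$\sum_{x\in Y,\ y\notin Y}W(x,y)=\sum_{x\in Y}\operatorname{div}W(x)\le\sigma/2.\tag{2}$$
This is the first upper bound.

Finally, let $\mathfrak D$ be one isomorphism class and let $N=\binom n2$. Since $|\mathfrak D|<n^n$, Hoeffding's inequality for a random tournament gives an $R$ with $\sum_{x<y}R(x,y)A(x,y)\le\sqrt{2Nn\log n}$ for all $A\in\mathfrak D$. The same holds on the convex hull. Divide by $N$. $\square$

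## §3 From a distribution to few voters

**3.1 Main Claim.** *Let $W\in\operatorname{conv}\mathfrak D$ and let $M\ge n\log n$ be an integer. There is a profile with at most $M+C\sqrt{Mn\log n}$ voters whose sum $S$ satisfies*
$$\|P(S-MW)\|_\infty\le56,\qquad\|S-MW\|_\infty\le56+C\frac{\sigma}{n^2}\sqrt{Mn\log n}.$$

We begin with a rough approximation whose divergence is already accurate.

**3.2 Claim.** *Some profile with $M$ voters has a sum $S_0$ with*
$$\|S_0-MW\|_\infty\le C\sqrt{M\log n},\qquad\|\operatorname{div}(S_0-MW)\|_\infty\le C\sigma\sqrt{\log n}.$$

*Proof.* Given $2k$ voters, arrange them in pairs $A_i,A_i'$, and consider the vectors
$$\big(\operatorname{div}(A_i-A_i')/(2\sigma),\ e_i\big)\in\mathbb R^n\times\mathbb R^k,$$
with first component zero if $\sigma=0$. They have norm at most $\sqrt2$. For large $C$, the convex set
$$\Big\{(d,t):\ \|d\|_\infty\le C\sqrt{\log n},\quad\Big\|\sum t_i(A_i-A_i')\Big\|_\infty\le C\sqrt{k\log n}\Big\}$$
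has Gaussian measure at least $1/2$. Apply 1.4(2) after rescaling, and keep $A_i$ or $A_i'$ according to the sign $\epsilon_i$. The new sum differs from half the old one by a matrix with entries at most $C\sqrt{k\log n}$ and divergence at most $C\sigma\sqrt{\log n}$.

Start with $2^hM$ voters whose average tends to $W$ as $h\to\infty$, and halve $h$ times. The error made in passing to $2^jM$ voters enters the final sum with weight $2^{-j}$. Both resulting series converge, so the claim follows for large $h$. $\square_{3.2}$

The next claim removes the remaining error. It is essential that the distribution of the draws does not depend on $E$.

**3.3 Claim.** *There are absolute constants $c_1,C_1>0$ with the following property. For every integer $K\ge C_1\log n$ there is a sequence of at most $CKn$ independent draws, some of them anchored, on prescribed subsets of $X$, such that the following holds. For each $E\in Z(X)$ with $\|E\|_\infty\le c_1K\sqrt n$, with probability at least $0.9$ there are sign vectors $z_t,z_t'$ for which*
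$$\Big\|E+\sum_t\eta_t\Big\|_\infty\le7,\qquad\text{where }\eta_t=\tfrac12\big(\xi_t(z_t)+\xi_t(z_t')\big).$$

*Proof.* We choose the signs as the draws are revealed. The *state* is $E$ plus the increments $\eta_t$ chosen so far. Except in anchored draws we take $z_t'=z_t$.

**Stage A: coordinates.** For an integer $p$ let $U_p=\{x\in X:x\ge p\}$. The vectors
$$h_j=e_j-\frac{\mathbf 1_{U_{j+1}}}{n-j}\qquad(1\le j\le n-1)$$
form an orthogonal basis of the vectors with sum zero. They satisfy $1\le\|h_j\|_2^2\le2$ and $\|h_j\|_1=2$. Thus each $F\in Z(X)$ has a unique expansion
$$F=\sum_{j=1}^{n-2}h_j\wedge r_j(F),$$
where $r_j(F)$ is supported on $U_{j+1}$ and has sum zero. To compute $r_j(F)$, restrict $h_j^TF/\|h_j\|_2^2$ to $U_{j+1}$ and subtract its average. Hence
$$\|r_j(F)\|_\infty\le4\|F\|_\infty.\tag{3}$$
Write $F_{\ge p}$ for the part of the expansion with $j\ge p$. For $p\geq1$ we have $F\in Z(U_p)$ iff $F=F_{\ge p}$, and in that case $r_p(F)$ is the $p$-th row of $F$. In particular, a draw on $U_p$ does not change $r_j$ for $j<p$.

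**Stage B: the schedule.** There are rounds $p=1-n,\dots,n-4$, followed by a last round $p=n-3$. Let $E^p$ be the state at the start of round $p$, and put
$$\mu_j^p=\frac{r_j(E^p)}{j-p+1}\qquad(\max\{p,1\}\le j\le n-2).$$
Call round $p$ *safe* if
$$\sum_j\mu_j^p(y)^2\le c_0^2K^2/2\qquad\text{for all }y.$$
We stop and declare failure if a round is not safe.

Each round $p\le n-4$ begins with $K$ *steering draws* on $U_p$. In each of them apply 2.3 to
$$B=-K^{-1}\sum_jh_j(\mu_j^p)^T.$$
Safety and the orthogonality of the $h_j$ give $\|B\|_{\rm col}\le c_0$. The conditional means of these $K$ increments add up to $-\sum_jh_j\wedge\mu_j^p$.

If $p\ge1$, these means cancel $r_p(E^p)$ completely. So by (3) the state after steering has
$$\|r_p\|_\infty\le8K.\tag{4}$$
For $1\le p\le n-4$ the round continues with the *cleaning moves* of Stage C. There are $3L$ of them, where $L$ is a large absolute multiple of $K$.

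**Stage C: cleaning.** Put $k=n-p\ge4$. The coordinates $r_j$ with $j<p$ already have their final values. Let
$$\varphi_p=\sum_{j<p}\frac{r_j}{n-j}.$$
We maintain the following condition, which is trivial for $p=1$:
$$|\varphi_p(x)-\varphi_p(y)|\le\frac4{n-p+1}\qquad(x,y\in U_p).\tag{5}$$
Let $\bar\varphi_p$ be the average of $\varphi_p$ on $U_{p+1}$. On $U_{p+1}$ consider the vector
$$\nu=r_p+k(\varphi_p-\bar\varphi_p),$$
where $r_p$ refers to the current state. It has sum zero, and by (4) and (5) it starts with $\|\nu\|_\infty\le8K+4$. Our aim is $\|\nu\|_\infty\le2$ at the end of the round, and we stop with failure if this is not achieved. If it is, then $\|r_p\|_\infty\le6$. Moreover $\varphi_{p+1}=\nu/k+\bar\varphi_p$ on $U_{p+1}$, so (5) holds for $p+1$.

A cleaning move starts with a draw on $U_p$ anchored at $p$. Take $z_1=z_1'=1$, and for $i\ge2$ take
$$z_i=\omega_i\operatorname{sgn}q_{1i},\qquad z_i'=\omega_i'\operatorname{sgn}q_{1i},$$
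using independent uniform signs when $q_{1i}=0$. The signs $\omega_i,\omega_i'$ will depend only on the past and the pairs. By $(*)_2$, the terms of $\eta$ with both indices at least $2$ have conditional mean zero. The other terms add up to $f_1\wedge g$, where
$$g=\sum_{i\ge2}\frac{\omega_i+\omega_i'}2|q_{1i}|f_i.$$
So $\nu$ changes by $g$. Within each pair $i\ge2$ we may transfer the amount $|q_{1i}|$ in either direction, or do nothing.

Write $f_1=h_p+w$, where $w=\mathbf 1_{U_{p+1}}/k-e_{b_1}$. Given the past, $\eta_{\ge p+1}$ has mean $\Delta=\mathbb E\,w\wedge g\in Z(U_{p+1})$. Since $\mathbb E|w(x)|\le2/k$ and $\|g\|_\infty\le1$, we have $\|\Delta\|_\infty\le4/k$, and so $\|\Delta\|_{\rm col}\le2$. Complete the move by $300$ draws on $U_{p+1}$, applying 2.3 to $B=-\Delta/600$ in each. They leave $\nu$ unchanged, and we get:

$(*)_3$ The conditional means of the increments in one cleaning move add up to zero in every coordinate $r_j$ with $j>p$.

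It remains to specify the transfers. If $y,y'$ are paired, transfer from $y$ to $y'$ exactly when
$$\big(\nu(y)>2\text{ and }\nu(y')\le1\big)\quad\text{or}\quad\big(\nu(y)\ge-1\text{ and }\nu(y')<-2\big).$$

$(*)_4$ Given the past, the cleaning in round $p$ fails with probability at most $2ne^{-K}$.

[Why? A coordinate rises only if it is at most $1$, falls only if it is at least $-1$, and moves by at most $1$. So neither $(\nu(y)-2)_+$ nor $(-\nu(y)-2)_+$ ever increases.

Call a move *low* if at its start at least $k/3$ coordinates are at most $1$, and *high* if at least $k/3$ are at least $-1$. Every move is low or high. Since $\nu$ has sum zero, the move is high whenever $\max\nu\le2$, and low whenever $\min\nu\ge-2$.

Two given points of $U_{p+1}$ are paired with probability $\lfloor(k-1)/2\rfloor/\binom k2\ge2/(3k)$. By $(*)_1$, in a low move each coordinate exceeding $2$ therefore loses at least $1/2$ with conditional probability at least $2/27$. It needs at most $16K+4$ such losses. By Chernoff's bound and the choice of $L$, the probability that $L$ low moves occur and leave a coordinate above $2$ is at most $ne^{-K}$. The same holds for high moves and coordinates below $-2$.

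Among the first $2L$ moves, at least $L$ are of one kind. Outside the exceptional events, these remove the excess on one side. The last $L$ moves are then all of the other kind, and remove the excess on the other side.]

**Stage D: the rounds are safe.** For a round $s$ and an index $j>s$, let $N_j^s$ be the sum of
$$r_j\big(\eta_t-\mathbb E[\eta_t\mid\text{past}]\big)$$
over the draws $t$ of round $s$. After a stop, all summands are defined to be zero. The summands are martingale differences with entries at most $8$, and each round has at most $CK$ of them.

By Stage B and $(*)_3$, a completed round satisfies $r_j(E^{s+1})=(j-s)\mu_j^s+N_j^s$. So if round $p$ is reached,
$$\mu_j^p=\frac{r_j(E)}{j+n}+\sum_{s<p}\frac{N_j^s}{j-s}.\tag{6}$$
Fix $p$ and $y$, and regard the $y$-entries of (6) as a vector indexed by $j$. By (3) the first term has Euclidean norm at most $4c_1K$. Take $c_1=c_0/16$.

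$(*)_5$ With probability at least $1-1/(100n^2)$, the second term has squared norm at most $CK\log n$.

[Why? Split it as $\sum_{i\ge0}Y_i$, where $Y_i$ collects the rounds with $2^i\le p-s<2^{i+1}$. There are $O(\log n)$ such intervals of time. Index the coordinates by $u=j-p+1\ge1$, and put
$$w_i(u)=\max\{u/2^i,\,2^i/u\}^{1/2},\qquad\|Y\|_{(i)}^2=\sum_uw_i(u)Y(u)^2.$$
Since $\sum_i1/w_i(u)\le C$, Cauchy–Schwarz gives $\|\sum_iY_i\|_2^2\le C\sum_i\|Y_i\|_{(i)}^2$.

In the $i$-th interval $j-s\ge\max\{u,2^i\}$. So each martingale difference contributing to $Y_i$ has squared $(i)$-norm at most
$$64\sum_{u\ge1}\frac{w_i(u)}{\max\{u,2^i\}^2}\le C2^{-i}.$$
There are at most $CK2^i$ of them. Integrating the tail bound 1.4(1), we get
$$\mathbb E\exp\big(\|Y_i\|_{(i)}^2/(CK)\big)\le2,$$
conditionally on everything before this interval. The intervals are disjoint, so these bounds multiply to at most $2^{O(\log n)}$. Markov's inequality finishes the proof.]

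The constants in $(*)_5$ do not depend on $C_1$. For large $C_1$, both terms of (6) therefore have norm at most $c_0K/4$. There are at most $2n^2$ choices of $(p,y)$, so an unsafe round is reached with probability at most $0.02$.

**Stage E: the last round.** The set $U_{n-3}$ has four points. Safety implies that $E^{n-3}_{\ge n-3}$ has entries $O(K)$. The three splittings of $U_{n-3}$ into pairs give three orthogonal matrices $f\wedge g$, which form a basis of $Z(U_{n-3})$. A draw on this set adds $\pm q_{12}$ times a uniformly chosen basis element, with a sign of our choice.

Always move the corresponding coefficient towards zero. A coefficient in $[-1,1]$ stays there. Any other coefficient never grows in absolute value, and loses at least $1/2$ with probability at least $1/9$ at each draw. After $CK$ draws all three lie in $[-1,1]$, except with probability $3e^{-K}$.

For large $C_1$ the total probability of failure is below $0.1$. Suppose there is no failure, and let $F$ be the final state. For $x<y$ and $p=\min\{x,n-3\}$,
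$$F(x,y)=F_{\ge p}(x,y)+\varphi_p(x)-\varphi_p(y).$$
If $x\le n-4$, the first term is $r_x(y)$, of absolute value at most $6$. Otherwise its absolute value is at most $3$. By (5) the remaining difference is at most $1$ in absolute value. $\square_{3.3}$

*Proof of 3.1.* By (1), the four voters $A_{\pm z_t},A_{\pm z_t'}$ of a draw add up to $4\bar A_t+4\eta_t$. The unwanted term $\bar A_t$ depends on the draw but not on the signs. We use two independent sequences of draws, each of which cancels the unwanted terms of the other.

Let $K=\lceil C_2\sqrt{(M\log n)/n}\rceil\ge C_2\log n$, where $C_2\geq C_1$ is large. Take two independent sequences as in 3.3, and let $G_1,G_2$ be their respective sums $\sum_t\bar A_t$. With probability at least $0.9$,
$$\|G_i\|_\infty\le C\sqrt{Kn\log n},\qquad\|\operatorname{div}G_i\|_\infty\le CK\sigma\qquad(i=1,2).\tag{7}$$
The first bound is Hoeffding's inequality. The second is Chernoff's bound, since $|\operatorname{div}\bar A_t(x)|$ is at most $\sigma$ and has mean at most $\sigma/n$.

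With $S_0$ from 3.2, put
$$E_1=\tfrac14P(S_0-MW)+PG_2,\qquad E_2=PG_1.$$
For large $C_2$, the bounds (7) imply $\|E_i\|_\infty\le c_1K\sqrt n$. The matrix $E_i$ is independent of the $i$-th sequence, so 3.3 applies to that sequence conditionally on the other one. Hence with probability at least $0.7$, (7) holds and both sequences admit signs as in 3.3.

Fix such an outcome, and add all its voters to the profile from 3.2. This adds at most $CKn\le C\sqrt{Mn\log n}$ voters. If $\Xi_i$ is the sum of the increments of the $i$-th sequence, the total sum $S$ satisfies
$$P(S-MW)=4(E_1+\Xi_1)+4(E_2+\Xi_2),$$
whose entries are at most $56$ in absolute value. Also
$$\operatorname{div}(S-MW)=\operatorname{div}(S_0-MW)+4\operatorname{div}(G_1+G_2)$$
has entries at most $CK\sigma$. Its gradient has entries at most $CK\sigma/n$, as required. $\square_{3.1}$

*Proof of 0.1 and 0.2(2).* Let $W$ attain $\gamma=\gamma(\mathfrak D,R)$, and let
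$$M=\big\lceil C_3\big((\varepsilon\gamma)^{-1}+\varepsilon^{-2}n\log n\big)\big\rceil$$
with $C_3$ large.

*Case 1: $\sigma\le n^{3/2}$.* By 0.2(1), $\sigma/n^2\le C\gamma$. So 3.1 gives a profile with at most $(1+\varepsilon/2)M$ voters and $\|S-MW\|_\infty\le\varepsilon\gamma M/2$. Its margin is at least $(1-\varepsilon)\gamma$.

*Case 2: $\sigma>n^{3/2}$.* By 0.2(1), $\gamma\ge c/\sqrt n$. So the error in 3.2 is already at most $\varepsilon\gamma M$.

A profile of $m$ voters with positive margin has margin at least $1/m$, so $v(\mathfrak D,R)\ge1/\gamma$. This proves 0.1. Combining it with 0.2(1) gives 0.2(2). $\square$

## §4 When a linear number of voters suffices

The next two claims prove 0.2(3) and 0.2(4).

**4.1 Claim.** *If $\sigma\ge n^{3/2}$, then every $R$ has a profile with at most $Cn$ voters and margin at least $c/\sqrt n$.*

*Proof.* By 0.1 and 0.2(1) we may assume that $n$ is large. Let $M\ge n$ be a power of $2$. Put $k^*=\lceil\log_2\log n\rceil$ and $m_k=2^{-k}M$. For $k\le k^*$ we have $m_k\ge n/(2\log n)$.

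We choose successively smaller profiles, each correcting the divergence and the unusually large errors of the previous one. The target at step $k$ has the form
$$T_k=PV_k+\operatorname{grad}d_k,\qquad\|V_k\|_4\le c_0m_k/2,\qquad\|d_k\|_\infty\le\sigma m_k/(8n).\tag{8}$$
The first target is $T_0=c_0MR/(2\sqrt n)$, which satisfies (8) because $\sigma\ge n^{3/2}$.

By 2.1, take $m_k$ independent tame voters with mean $T_k/m_k$. Let $S_k$ be their sum and let $E_k=T_k-S_k$. Write $E_k=E_k'+V_{k+1}$, where $V_{k+1}$ consists of the entries exceeding $\lambda(k+1)\sqrt{m_k}$ in absolute value. Put $d_{k+1}=\operatorname{div}E_k$.

By Hoeffding's inequality,
$$\mathbb E\|V_{k+1}\|_4^4\le Cn^2m_k^2e^{-\lambda^2(k+1)^2/4}\le\tfrac1{10}(c_0m_{k+1}/2)^4.$$
The last step holds for a large absolute constant $\lambda$, since $n\le2^km_k$. By tameness and Bernstein's inequality, with probability at least $0.9$,
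$$\|d_{k+1}\|_\infty\le C\big(\sqrt{m_k\sigma\log n}+n\log n\big)\le\sigma m_{k+1}/(8n).$$
Here the last step uses $\sigma\ge n^{3/2}$, $m_k\ge n/(2\log n)$, and that $n$ is large. Also $\|E_k\|_\infty\le C\sqrt{m_k\log n}$ with probability at least $0.9$. So we can fix an outcome with this last property for which (8) holds at $k+1$.

Now $E_k=PE_k'+T_{k+1}$, and $m_{k^*}\le M/\log n$. Therefore
$$\Big\|T_0-\sum_{k\le k^*}S_k\Big\|_\infty\le\sum_{k<k^*}3\lambda(k+1)\sqrt{m_k}+C\sqrt{m_{k^*}\log n}\le C\sqrt M.$$
Choose $M$ between $C_4n$ and $2C_4n$ with $C_4$ large. Then this error is at most $c_0M/(4\sqrt n)$. There are fewer than $2M$ voters, so the margin is at least $c_0/(8\sqrt n)$. $\square_{4.1}$

**4.2 Claim.** *For each $0<\alpha\le1$ there is $\delta>0$ such that, for all large $n$, some tournament has no profile of at most $\delta n$ linear orders with margin at least $\alpha/\sqrt n$.*

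*Proof.* Consider such a profile for $R$, with $m\le\delta n$ voters and sum $S$. In each order, label the candidates by $0,1/n,\dots,(n-1)/n$ according to rank, and expand the labels in binary. Write the $i$-th order as $\sum_{j\le D}H_{ij}$, where $D=\lceil\log_2n\rceil$ and $H_{ij}$ keeps the pairs whose labels first differ at digit $j$. The matrix $H_{ij}$ has at most $2^{1-j}n^2$ nonzero entries, and it is determined by $jn$ binary digits.

Let $J=\lceil\log_2(100n/(\alpha^2m))\rceil$. For $J<j\le D$, replace $\sum_iH_{ij}$ by $m$ times the average of $m_j=\lceil m2^{-(j-J)/2}\rceil$ of its terms, sampled uniformly and independently. The resulting matrix $S'$ satisfies
$$\mathbb E\|S-S'\|_2^2\le\sum_{J<j\le D}\frac{m^2}{m_j}2^{1-j}n^2\le5mn^22^{-J}.$$
Fix an outcome satisfying this bound. Wherever $\operatorname{sgn}S'$ differs from $R$, we have $|S-S'|\ge\alpha m/\sqrt n$. So they differ on at most $N/10$ pairs, where $N=\binom n2$.

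Given $m$, the matrix $S'$ is determined by at most
$$Jmn+\sum_{J<j\le D}jnm_j\le C(Jmn+n\log^2n)$$
binary digits. This is at most $N/4$ if $\delta$ is small and $n$ is large. Each $S'$ accounts for at most $\sum_{i\le N/10}\binom Ni\le2^{N/2}$ tournaments. In all we obtain at most $n2^{3N/4}<2^N$ tournaments. $\square_{4.2}$

## §5 Balanced families

Suppose $\sigma=0$, so that all members of $\mathfrak D$ are regular. By [Sh], the possible outcomes are the strongly connected tournaments. Here 3.1 says that for every $W\in\operatorname{conv}\mathfrak D$ and every $M\ge n\log n$, some profile of $O(M)$ voters reproduces each entry of $MW$ to within $56$ votes. We also get the order of the worst case.

**5.1 Conclusion.** *If $\sigma=0$, the maximum of $v(\mathfrak D,R)$ over strongly connected $R$ is $\Theta(n^2)$, and the minimum of $\gamma(\mathfrak D,R)$ over these $R$ is $\Theta(n^{-2})$.*

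*Proof.* A strongly connected tournament $R$ has a directed Hamilton cycle $H$, by Camion [Ca]. Close each arc outside $H$ to a directed cycle by a path along $H$. Add the skew matrices of all these cycles and of $H$ itself. The result $V\in Z(X)$ has $R(x,y)V(x,y)\ge1$ for all $x\ne y$. Its entries have absolute value at most $1$ off $H$ and at most $n^2/2$ on $H$. Thus $\|V/2\|_{\rm col}\le n^2$.

By 2.3 and (1), $c_0V/n^2\in\operatorname{conv}\mathfrak D$. So $\gamma(\mathfrak D,R)\ge c_0/n^2$, and 0.1 gives $v(\mathfrak D,R)\le Cn^2$.

Conversely, take a linear order and reverse the arc between its first and last candidates. This tournament is strongly connected, and only one arc enters the set $Y$ of its first $\lfloor n/2\rfloor$ candidates. By (2), its best margin is at most $1/(\lfloor n^2/4\rfloor-1)$. So it needs at least $\lfloor n^2/4\rfloor-1$ voters. $\square_{5.1}$

## §6 What is left open

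An additive term in 0.1 is unavoidable. For linear orders $1/\gamma=O(\sqrt n)$, while by 4.2 some outcomes need $\Omega(n)$ voters to reach even half of their best margin. So for fixed $\varepsilon$, the first assertion of 0.1 is optimal apart from possibly the factor $\log n$ in its additive term. For a bare majority, Stearns' bound shows that the additive term must be at least of order $n/\log n$.

**6.1 Question.**

1. Can $n\log n$ be replaced by $n$ in 0.1?
2. Is $v(\mathfrak D)=O(n^2/\sigma+n/\log n)$ for every symmetric family with $\sigma>0$?
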